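\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\add}{\mathbf{add}(\mathcal{B})}
\newcommand{\seqq}[2]{\left\langle #1 :\, #2\right\rangle}
\DeclareMathOperator{\tc}{tc}

\title[An involution of the generic reals]{Classifying invariants for $E_1$:\\ An involution of the generic reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complete classification, Borel equivalence relations, Cohen forcing, additivity of the meager ideal.}
\subjclass[2020]{03E15, 03E17, 03E40.}

\begin{document}

\begin{abstract}
Shani proved that $E_1$ has a generically absolute classification by $\mathfrak{b}$-sequences of $E_0$-classes, that sequences shorter than $\add$ do not suffice, and that no classification of $E_1$ is absolute for all forcings. We give a short proof of this theorem.

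Both negative statements follow from one fact. If the values of an absolute $E_1$-invariant map have hereditary cardinality less than $\add$, then on Cohen generics the map is preserved by a continuous involution which changes infinitely many columns. This replaces the analysis of the tail intersection model in the original proof.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A function $c$ on the domain of an equivalence relation $E$ is \textbf{$E$-invariant} if it is constant on each class. It is a \textbf{complete classification} if it also takes different values on different classes. The complexity of $E$ is reflected in how complicated these values must be when $c(x)$ is required to be computed from $x$.

Write $E_0$ for eventual equality on $2^\omega$. Let $X=2^{\omega\times\omega}$, and call $\{n\}\times\omega$ the $n$th \textbf{column}. Two points of $X$ are $E_1$-related when they differ in only finitely many columns. Up to Borel isomorphism, this is eventual equality of sequences of reals. By a theorem of Kechris and Louveau \cite{KL97}, there is no Borel reduction of $E_1$ to the orbit relation of a Polish group action, so countable structures cannot serve as its invariants. Shani \cite{Sha24} introduced a wider notion of classification, under which $E_1$ does have invariants, and bounded their length from above and below. The purpose of this note is to simplify the proof of his theorem.

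\subsection{Generic classification}
Throughout, $V$ is a model of ZFC. The following is \cite[Definition~1.5]{Sha24}, phrased in the terminology of \cite[Definition~2.1]{Sha26}.

\begin{defn}\label{defn:classification}
An \textbf{absolute $E_1$-invariant map} $c$ is given by a formula, with a parameter in $V$, which has two properties.
\begin{itemize}
\item {[Invariance]} In each ZF model $W\supseteq V$ it defines an $E_1$-invariant function $c^W$ on $X^W$.
\item {[Locality]} For ZF models $V\subseteq N\subseteq W$ and $x\in X^N$, we have $c^N(x)=c^W(x)$.
\end{itemize}
Such a map is a \textbf{generic classification} (or generically absolute classification) if it is a complete classification in $V$ and in the extensions of $V$ by one Cohen real. It is a classification \textbf{absolute for all forcings} if it is complete in every generic extension of $V$.
\end{defn}

Locality allows us to write $c(x)$ without naming a model. Our lower bounds use the two properties only for set-generic extensions of $V$.

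The bounding number $\mathfrak b$ is the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination $\leq^*$. The cardinal $\add$ is the least number of meager sets whose union is not meager. These satisfy
\[
\aleph_1\leq\add\leq\mathfrak b;
\]
see \cite[Section~5]{Bla10}. As in \cite{Sha24}, both cardinals are computed in $V$, and a restriction on the form of the invariants applies in the Cohen extension as well as in $V$.

\begin{thm}[Shani {\cite[Theorem~1.10]{Sha24}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item $E_1$ has a generic classification by sequences of $E_0$-classes of length $\mathfrak b$.
\item $E_1$ has no generic classification by sequences of $E_0$-classes of length less than $\add$.
\item No complete classification of $E_1$ is absolute for all forcings.
\end{enumerate}
\end{thm}

Section~\ref{sec:upper} proves (1), using Shani's invariants with a more direct verification. The main simplification concerns (2) and (3), which are proved in Section~\ref{sec:lower}.

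\subsection{An involution}
Let $\P$ be Cohen forcing, the set of finite partial functions from $\omega\times\omega$ to $2$, and let $\dot x$ name the generic point of $X$. Unless another model is specified, \textbf{generic} means $\P$-generic over $V$.

The original proofs of (2) and (3) study the intersection $M$ of the models generated by the tails of a generic, a model which goes back to \cite{KSZ13,LZ20}. For (2), Shani characterizes the reals of $M$, applies the computation of $\mathfrak b$ in a Cohen extension by Cicho\'n and Pawlikowski \cite{CP86}, and obtains a second generic from an auxiliary forcing. For (3), he proves that $M$, in which choice fails, is generated over $V$ by a set of reals, and then applies Grigorieff's theorem on intermediate models \cite{Gri75}.

We derive both parts from the next statement, which places no restriction on the shape of the invariants. Here $\tc$ denotes transitive closure.

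\begin{thm}\label{thm:involution}
Let $c$ be an absolute $E_1$-invariant map, and let $\kappa<\add$ be an infinite cardinal such that $\P$ forces $|\tc(\{c(\dot x)\})|\leq\kappa$. Then there is a continuous involution $S$ of $X$, coded in $V$, such that for every generic $x$,
\[
c(Sx)=c(x)\quad\text{and}\quad Sx\text{ is not $E_1$-related to }x.
\]
\end{thm}

The involution is an infinite product of commuting involutions, each of which flips at most one bit. We arrange that each member of $\tc(\{c(\dot x)\})$ is preserved by all but finitely many factors. The invariant itself is preserved by every factor, and an induction on rank shows that it is then preserved by the product. Besides basic forcing, the proof uses only the Baire category theorem and the inequality $\add\leq\mathfrak b$. The structure theory of $M$, which has its own interest, is neither used nor recovered.

Several ingredients have earlier sources. The observation that an invariant of a generic belongs to the models generated by its tails, which gives Lemma~\ref{lem:dense}, is the starting point of \cite{Sha24}, following \cite{KSZ13,LZ20}. Flipping a high bit in each column is the idea of \cite[Lemma~3.16]{Sha24}, and an induction on rank also appears in the analysis of $M$ there. Taking a limit of small changes in successive columns is familiar from Hjorth's proof of the Kechris--Louveau theorem \cite[Chapter~8]{Hjo00}. Our blocks are chosen as in the usual proof of the Miller--Truss theorem $\add=\min\{\mathfrak b,\mathbf{cov}(\mathcal B)\}$; see \cite[Section~5]{Bla10}. What we add is to let the blocks control the flips. The resulting map is an involution coded in $V$, so it preserves genericity automatically, and the induction needs to prove only one inclusion.

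\section{A generic classification for $E_1$}\label{sec:upper}

In $V$, choose an unbounded family $\seqq{f_\alpha}{\alpha<\mathfrak b}$ of strictly increasing functions, and put $R_\alpha=\{(n,m):m<f_\alpha(n)\}$. The lexicographic order identifies $R_\alpha$ with $\omega$, so the set $[x\restriction R_\alpha]$ of finite modifications of $x\restriction R_\alpha$ is an $E_0$-class. Following \cite[Section~2]{Sha24}, let
\[
c(x)=\seqq{[x\restriction R_\alpha]}{\alpha<\mathfrak b}.
\]
All ZF models containing $x$ and the family compute the same value $c(x)$. Each $R_\alpha$ meets each column in a finite set, so $c$ is an absolute $E_1$-invariant map.

\begin{claim}
The map $c$ is complete in any model in which the family is unbounded.
\end{claim}
\begin{proof}
Let $x$ and $y$ differ in infinitely many columns. For each $n$, let $(k_n,g(n))$ be the lexicographically first position with $k_n\geq n$ at which they differ. There is an $\alpha$ such that $g(n)<f_\alpha(n)$ for infinitely many $n$. For these $n$ we have $(k_n,g(n))\in R_\alpha$, because $f_\alpha(n)\leq f_\alpha(k_n)$. Hence $x$ and $y$ differ at infinitely many points of $R_\alpha$, and $c(x)\neq c(y)$.
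\end{proof}

It remains to recall the standard reason why the family stays unbounded in a Cohen extension. Let $\dot g$ be a $\P$-name for a member of $\omega^\omega$. For $p\in\P$, let $g_p(n)$ be the least $m$ such that some extension of $p$ forces $\dot g(n)=m$. The countably many functions $g_p$ have a common $\leq^*$-bound, so there is an $\alpha$ with $f_\alpha\not\leq^* g_p$ for all $p$. Every condition then has extensions forcing $\dot g(n)<f_\alpha(n)$ for arbitrarily large $n$. Thus $\P$ forces $f_\alpha\not\leq^*\dot g$, and Theorem~\ref{thm:main}(1) follows.

\section{The involution for $E_1$}\label{sec:lower}

Let $c$ and $\kappa$ be as in Theorem~\ref{thm:involution}. Choose names $\seqq{\dot a_\alpha}{\alpha<\kappa}$ such that $\P$ forces
\[
\dot a_0=c(\dot x)\quad\text{and}\quad\{\dot a_\alpha:\alpha<\kappa\}=\tc(\{c(\dot x)\}).
\]
For a generic $u$, write $a_\alpha(u)$ for the value $\dot a_\alpha[u]$.

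\begin{lem}\label{lem:dense}
For $\alpha<\kappa$ and $n<\omega$ there is a dense open set $D_{\alpha,n}\subseteq\P$ in $V$ with the following property. If two generics $u,v$ extend the same member of $D_{\alpha,n}$ and agree outside column $n$, then $a_\alpha(u)=a_\alpha(v)$.
\end{lem}
\begin{proof}
Let $\P_n$ consist of the conditions whose domain misses column $n$. Let $D_{\alpha,n}$ be the set of $p\in\P$ such that $p\Vdash\dot a_\alpha=\sigma$ for some $\P_n$-name $\sigma$. This set is open. It has the stated property, since the value of a $\P_n$-name does not depend on column $n$.

For density, let $u$ be any generic, and let $u'$ be $u$ with column $n$ replaced by zeros. Then $V[u']$ is the $\P_n$-extension determined by $u$. Invariance and locality give $c(u)=c(u')\in V[u']$, so $a_\alpha(u)\in V[u']$ by transitivity. Thus $a_\alpha(u)=\sigma[u]$ for a $\P_n$-name $\sigma$, and some $p\subseteq u$ forces this equality. So every generic meets $D_{\alpha,n}$, which is therefore dense.
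\end{proof}

We now construct the involution, working in $V$. For each $\alpha$, $n$ and finite $F\subseteq\omega\times\omega$, consider the set of points which, after their bits in $F$ are flipped, extend no member of $D_{\alpha,n}$. This set is nowhere dense. Since $\kappa<\add$, these sets do not cover $X$. Fix $z\in X$ outside all of them, so that every finite modification of $z$ extends a member of every $D_{\alpha,n}$.

Let $Q_n$ be the finite square $n\times n$. Only finitely many points agree with $z$ outside $Q_n$, so we can choose $h_\alpha(n)$ such that
\begin{equation}\label{eq:h}
z'\restriction Q_{h_\alpha(n)}\in D_{\alpha,n}\quad\text{whenever $z'$ agrees with $z$ outside $Q_n$.}\tag{$\star$}
\end{equation}
As $\kappa<\mathfrak b$, there is $h\in\omega^\omega$ with $h_\alpha\leq^* h$ for all $\alpha$ and $h(n)>n$ for all $n$. Put
\[
n_0=0,\qquad n_{i+1}=h(n_i)+1,\qquad B_i=Q_{h(n_i)}\setminus Q_{n_i},\qquad e_i=(n_i,h(n_i)).
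\]
The \textbf{block} $B_i$ consists of the positions whose larger coordinate lies in $[n_i,h(n_i))$. So the blocks are finite and pairwise disjoint, and no $e_i$ belongs to any block.

\begin{defn}
A point $u\in X$ \textbf{matches} $B_i$ if $u\restriction B_i=z\restriction B_i$. Let $T_iu$ be $u$ with the bit at $e_i$ flipped if $u$ matches $B_i$, and let $T_iu=u$ otherwise. Let $S_ku$ be the result of flipping the bit at $e_i$ for every $i\geq k$ such that $u$ matches $B_i$.
\end{defn}

These flips do not change which blocks are matched. Hence the maps $T_i$ and $S_k$ are involutions, and
\begin{equation}\label{eq:S}
S_k=T_k\circ\cdots\circ T_{l-1}\circ S_l\quad\text{for }k<l,\qquad\qquad\lim_{l\to\infty}S_lu=u.\tag{$\star\star$}
\end{equation}
Each output bit of these maps depends on finitely many input bits, so they are homeomorphisms coded in $V$. They therefore permute the dense open sets coded in $V$, and send generics to generics.

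Fix any generic $x$. We work in $V[x]$, and let $C$ be the set of points of this model which are generic over $V$. Call $\alpha<\kappa$ \textbf{$k$-stable} if
\[
a_\alpha(T_iu)=a_\alpha(u)\quad\text{for all }i\geq k\text{ and all }u\in C.
\]

\begin{lem}\label{lem:stable}
Every $\alpha<\kappa$ is $k$-stable for all sufficiently large $k$.
\end{lem}
\begin{proof}
All but finitely many $i$ satisfy $h_\alpha(n_i)\leq h(n_i)$. Take such an $i$ and any $u\in C$. We may assume that $u$ matches $B_i$, since otherwise $T_iu=u$. Then $p=u\restriction Q_{h(n_i)}$ agrees with $z$ outside $Q_{n_i}$, so $p\in D_{\alpha,n_i}$ by \eqref{eq:h} and openness. The generics $u$ and $T_iu$ differ only at $e_i$, which lies in column $n_i$ and outside the domain of $p$. Lemma~\ref{lem:dense} gives $a_\alpha(T_iu)=a_\alpha(u)$.
\end{proof}

The next lemma passes from the single flips to their infinite product.

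\begin{lem}\label{lem:limit}
If $\alpha$ is $k$-stable and $u\in C$, then $a_\alpha(u)=a_\alpha(S_ku)$.
\end{lem}
\begin{proof}
We argue for all $\alpha,k,u$ at once, by induction on the maximum $\rho$ of the ranks of $a_\alpha(u)$ and $a_\alpha(S_ku)$. Since $S_k$ is an involution, replacing $u$ by $S_ku$ exchanges these two sets and leaves $\rho$ unchanged. So it is enough to prove $a_\alpha(u)\subseteq a_\alpha(S_ku)$.

By transitivity, a given member of $a_\alpha(u)$ is $a_\beta(u)$ for some $\beta<\kappa$. Take $p\subseteq u$ forcing $\dot a_\beta\in\dot a_\alpha$. By Lemma~\ref{lem:stable} and \eqref{eq:S}, there is $l>k$ such that $\beta$ is $l$-stable and $p\subseteq S_lu$. Then
\[
a_\beta(S_lu)\in a_\alpha(S_lu)=a_\alpha(S_ku),
\]
where the membership is forced by $p$, and the equality follows from \eqref{eq:S} and the $k$-stability of $\alpha$. In particular, $a_\beta(u)$ and $a_\beta(S_lu)$ both have rank less than $\rho$. They are equal by the induction hypothesis for $\beta,l,u$, and so $a_\beta(u)\in a_\alpha(S_ku)$.
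\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:involution}]
Take $S=S_0$, which was defined in $V$ without reference to $x$. For $u\in C$ we have $a_0(u)=c(u)$ and $T_iu\mathrel{E_1}u$, so the index $0$ is $0$-stable. Lemma~\ref{lem:limit} gives $c(Sx)=c(x)$. The domain of any condition misses all but finitely many blocks, so by genericity $x$ matches infinitely many blocks. The positions $e_i$ lie in distinct columns, and hence $x$ and $Sx$ differ in infinitely many columns.
\end{proof}

The two lower bounds now follow.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $c$ be an absolute $E_1$-invariant map whose values in Cohen extensions are sequences of $E_0$-classes of length less than $\add$. Some condition $p$ forces the length of $c(\dot x)$ to be a particular ordinal $\lambda<\add$. Every generic has a finite modification extending $p$, which is generic and has the same invariant. So $\P$ forces that the length is $\lambda$. Since $E_0$-classes are hereditarily countable, Theorem~\ref{thm:involution} applies with $\kappa=|\lambda|+\aleph_0$. For a generic $x$, the points $x$ and $Sx$ witness that $c$ is not complete in $V[x]$.
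\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $c$ be any absolute $E_1$-invariant map. Take an infinite cardinal $\lambda$ such that $\P$ forces $|\tc(\{c(\dot x)\})|\leq\lambda$, and let $W$ be a generic extension of $V$ in which $\lambda$ is countable. If $x$ is $\P$-generic over $W$, then it is generic over $V$, and $c^{W[x]}(x)=c^{V[x]}(x)$ by locality. Thus $\tc(\{c(x)\})$ is countable in $W[x]$. Theorem~\ref{thm:involution}, applied with ground model $W$ and $\kappa=\aleph_0$, shows that $c$ is not complete in $W[x]$, which is a generic extension of $V$.
\end{proof}

\begin{thebibliography}{KSZ13}

\bibitem[Bla10]{Bla10}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of set theory, Springer, Dordrecht, 2010, 395--489.

\bibitem[CP86]{CP86}
J.~Cicho\'n and J.~Pawlikowski, \emph{On ideals of subsets of the plane and on Cohen reals}, J. Symbolic Logic \textbf{51} (1986), 560--569.

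\bibitem[Gri75]{Gri75}
S.~Grigorieff, \emph{Intermediate submodels and generic extensions in set theory}, Ann. of Math. (2) \textbf{101} (1975), 447--490.

\bibitem[Hjo00]{Hjo00}
G.~Hjorth, \emph{Classification and orbit equivalence relations}, Mathematical Surveys and Monographs 75, American Mathematical Society, 2000.

\bibitem[KL97]{KL97}
A.~S. Kechris and A.~Louveau, \emph{The classification of hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. \textbf{10} (1997), 215--242.

\bibitem[KSZ13]{KSZ13}
V.~Kanovei, M.~Sabok and J.~Zapletal, \emph{Canonical Ramsey theory on Polish spaces}, Cambridge Tracts in Mathematics 202, Cambridge University Press, 2013.

\bibitem[LZ20]{LZ20}
P.~Larson and J.~Zapletal, \emph{Geometric set theory}, Mathematical Surveys and Monographs 248, American Mathematical Society, 2020.

\bibitem[Sha24]{Sha24}
A.~Shani, \emph{Classifying invariants for $E_1$: A tail of a generic real}, Notre Dame J. Form. Log. \textbf{65} (2024). Numbering and comparisons refer to the preprint arXiv:2112.12881.

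\bibitem[Sha26]{Sha26}
A.~Shani, \emph{Ergodicity as an obstruction to classification by higher-rank invariants}, preprint, 2026, arXiv:2610.40440.

\end{thebibliography}

\end{document}
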